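\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\bX}{\mathbf X}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Ergodicity and mixing in infinite volume]{Ergodicity and mixing for the stochastic Navier--Stokes equations in infinite volume}
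\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic 2D Navier--Stokes equations; spatially homogeneous noise; degenerate additive noise; Poincar\'e domains; Ekman friction; unique invariant measure; mixing times}
\subjclass{35Q30; 35R60; 37A25; 37L40; 60H15; 76D05}

\begin{document}

\begin{abstract}
We prove unique ergodicity and exponential mixing for the 2D Navier--Stokes equations driven by additive Wiener noise of infinite trace, including spatially homogeneous noise. The fluid fills either a simply connected Poincar\'e domain with no-slip walls, such as an infinite channel, or the whole plane with Ekman friction. The noise may be arbitrarily degenerate. It has to be small per unit area only, with a threshold that does not depend on the size or shape of the domain. Uniqueness holds among solutions of low energy density at infinity, and in a channel among solutions of any finite energy density. For the channel we also obtain exponential decay of spatial correlations. In bounded domains, the $2$-Wasserstein mixing time grows at most logarithmically with the size of the domain and with the initial energy.
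\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

This paper concerns the long-time behavior of a two-dimensional viscous fluid which is stirred at random throughout a very large or infinite region. The model case is an infinite channel with no-slip walls and a force whose statistics do not change along the channel. Such a force injects finite power per unit length, and therefore infinite total power. Neither the noise nor the velocity belongs to the energy space. We show that the fluid has a unique statistically steady state, and approaches it exponentially fast, if the power per unit area is small.

In bounded domains, ergodicity at large viscosity goes back to Mattingly \cite{Ma}. Under non-degeneracy conditions on the noise it holds at every viscosity, see \cite{HM06,KS12}. Barrera and T\"olle \cite{BT} develop the large viscosity theory for arbitrarily degenerate noise in the locally monotone framework of \cite{LR}. They need no compact embedding, and they bound the mixing time. For the Navier--Stokes equations with viscosity $\nu$ and noise $B\,\ud W$, on a domain with Poincar\'e constant $1/c_0$, their conditions include
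\begin{equation}\label{eq:global}
\|B\|_{L_2(U,H)}^2<\tfrac14\nu^3c_0^2 .
\end{equation}
In a uniformly stirred channel the left-hand side is proportional to the length. So \eqref{eq:global} fails in long channels, however weak the stirring is.

For unbounded Poincar\'e domains, invariant measures were constructed by Brze\'zniak and Li \cite{BL}. Kuksin and Shirikyan \cite{KS17} list mixing in unbounded domains, and in the plane with friction, among their open problems. Mixing has since been proved by Nersesyan \cite{Ne} in Poincar\'e domains, by Nersesyan and Zhao \cite{NZ} in the plane with friction, and by Zhao \cite{Zh} for infinite-energy solutions in a channel. These theorems allow any viscosity. However, their noise satisfies a non-degeneracy condition and takes values in $L^2$, so the fluid is hardly stirred far from the origin.

Spatially homogeneous statistical solutions have been constructed by compactness \cite{VF,Ba}. The deterministic theory of non-decaying solutions in a channel and in the plane with friction is developed in \cite{Ze07,AZ,Ze13}. We know of no earlier theorem on unique ergodicity or mixing for the Navier--Stokes equations with homogeneous white-in-time noise in an unbounded domain. There are infinite-volume results for equations of Ginzburg--Landau type, see \cite{EH} for existence of invariant measures and \cite{DHYZ} for uniqueness at high temperature. In those equations a superlinear damping term removes large values where they occur. The Navier--Stokes nonlinearity transports them instead.

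We shall replace \eqref{eq:global} by the local condition
\begin{equation}\label{eq:local}
\|B\|_{L(U,H)}^2\vee\sup_Q\|1_QB\|^2_{L_2(U,L^2)}\le\sigma^2\nu^3c_0^2,\qquad 0<\sigma\le\sigma_0,
\end{equation}
where $Q$ ranges over the axis-parallel squares of side $1/c_0$ and $\sigma_0$ is an absolute constant.

\subsection*{The methods}
A weak Gaussian noise does not give a small solution in infinite volume, since at any time it has arbitrarily large fluctuations somewhere. The proof has three steps.

First, we localize the energy. Multiplication by a cut-off, followed by the Leray projection, destroys the no-slip condition. In \cite{Ze07,AZ} the pressure is handled by an auxiliary time-dependent Stokes problem. We construct instead a partition of the identity into symmetric, exponentially localized operators which preserve the no-slip condition. It\^o's formula then applies, and no boundary regularity is needed.

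Second, we control the flux of energy. It is cubic in the velocity, and the dissipation absorbs it only if the weight is flat where the velocity is large. Choosing a flatter weight for a larger solution is an idea of Zelik \cite{Ze07}. Here the large values occur at random places, so we sum the exponentials of weighted energies over a whole family of weights, indexed by finite clusters of lattice points. If the flux is too large for one cluster, it is absorbed by the dissipation of the cluster with one more point. The sum converges by the tree estimate familiar from cluster expansions \cite{Br}. It is a local substitute for the Lyapunov function $\exp(K\|u\|^2)$.

Third, we weight the local distances between two solutions by these Lyapunov functions and add them up. The result contracts in the mean. Distances weighted by a Lyapunov function are used in finite volume by Hairer and Mattingly \cite{HM08}, and sums of local distances go back to Dobrushin \cite{Do}.

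\subsection*{Main contributions}
\begin{enumerate}[(a)]
\item \textbf{Ergodicity for noise of infinite trace.} Under \eqref{eq:local} we prove well-posedness, exponential mixing and uniqueness of the invariant measure, with absolute constants (Theorem~\ref{thm:main}).
\item \textbf{The homogeneously stirred channel.} The invariant measure attracts every solution of finite energy density and has exponentially decaying correlations (Theorem~\ref{thm:channel}).
\item \textbf{Mixing times in large domains.} Our bound is logarithmic in the size of the domain and in the initial energy (Theorem~\ref{thm:mix}). The bound in \cite{BT} requires \eqref{eq:global} and is linear in the initial energy.
\end{enumerate}
We do not treat noise that is large per unit area. The net flux through a channel is taken to be zero. Outside channels, uniqueness is proved only in the class of Definition~\ref{def:adm}.

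\subsection*{Organization of the paper}
The results are stated in Section~\ref{sec:model}, and the hypotheses and definitions in Section~\ref{sec:hyp}. Section~\ref{sec:loc} localizes the energy in our two settings. Theorems~\ref{thm:main} and~\ref{thm:channel} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:mix} in Section~\ref{sec:mix}.

\subsection*{Notation}
Functions are extended by zero to $\R^2$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $L_2$ denotes Hilbert--Schmidt operators. We write $\langle x\rangle=1+|x|$, and $D(x,r)$ for a disc. For $z\in\Z^2$ let $Q_z=z+[-\frac12,\frac12)^2$, and let $Q_S=\bigcup_{z\in S}Q_z$. Sums over $x,y,z$ and convolutions are taken on $\Z^2$. For an It\^o process $Z$, we denote its drift by $\Lcal Z$ and the time derivative of its quadratic variation by $[Z]'$. The symbols $\E_0,\P_0$ mean conditioning on $\Fcal_0$. The letters $c,C$ denote positive absolute constants that may change from line to line.

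\section{The model and main results}\label{sec:model}

Let $\Ocal\subset\R^2$ be a domain. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth divergence-free fields with compact support in $\Ocal$, and let $\mathbf P$ be the orthogonal projection onto $H$. We study
\begin{equation}\label{eq:NS}
\ud X_t=\big(\nu\mathbf P\Delta X_t-\gamma X_t-\mathbf P[(X_t\cdot\nabla)X_t]\big)\,\ud t+B\,\ud W_t .
\end{equation}
Here $W$ is a cylindrical Wiener process on a separable Hilbert space $U$, with respect to a filtration $(\Fcal_t)$ satisfying the usual conditions, and $B\in L(U,H)$. In case (P), $\Ocal$ is a simply connected Poincar\'e domain and $\gamma=0$. In case (E), $\Ocal=\R^2$ and $\gamma=\nu c_0^2>0$. The substitution $X(t,x)=\nu c_0\tilde X(\nu c_0^2t,c_0x)$ preserves \eqref{eq:local}. Except in Theorem~\ref{thm:mix}, we therefore assume that $\nu=c_0=1$.

The size of a velocity field is measured as follows. Give an edge $e\in\Z^2$ the length $\ell(e)=|e|$ in case (P) and $\ell(e)=\log(1+|e|)$ in case (E). For a finite set $S\subset\Z^2$, let $\ell(S)$ be the least total length of a tree with vertex set $S$. Put
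\begin{equation}\label{eq:N}
N^z_\delta(u)=\sup_{S\ni z}\big(\|u\|^2_{L^2(Q_S)}-\delta\,\ell(S)\big).
\end{equation}
Finiteness of $N_\delta^z(u)$ does not depend on $z$. It expresses that the energy density of $u$ at infinity is at most $\delta$. For example, if $u=u_1+u_2$ and $\sup_y\|u_2\|_{L^2(Q_y)}^2\le\delta/4$, then $N^z_\delta(u)\le2\|u_1\|^2+\delta$ for all $z$.

\subsection{Main results}
The space $H_\loc$, solutions, admissible solutions and invariant measures are defined in Subsection~\ref{sub:sol}.

\begin{theorem}\label{thm:main}
There are absolute constants $\sigma_0>0$ and $0<\delta_0<\delta_1$ such that the following holds under Hypotheses~\ref{h:dom} and~\ref{h:noise}.
\begin{enumerate}[\rm(i)]
\item For every $u_0\in H_\loc$ with $N^0_{\delta_0}(u_0)<\infty$ there is an admissible solution with $X_0=u_0$.
\item Two admissible solutions $X,Y$ driven by the same Wiener process coincide if $X_0=Y_0$. In general, for all $z\in\Z^2$ and $t\ge0$,
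\begin{equation}\label{eq:mixing}
\E_0\|X_t-Y_t\|^2_{L^2(Q_z)}\le C\big(1+N^z_{\delta_1}(X_0)+N^z_{\delta_1}(Y_0)\big)e^{-ct}.
\end{equation}
\item There is exactly one invariant measure $\mu_*$. It is the law of $X^B_0$ for a stationary admissible solution $(X^B_t)_{t\in\R}$ which is a function of the past increments of a two-sided Wiener process. Moreover,
\begin{equation}\label{eq:gauss}
\sup_z\int\exp\big(c\sigma^{-2}N^z_{\delta_0}(u)\big)\,\mu_*(\ud u)\le C.
\end{equation}
\item If $B'$ also satisfies Hypothesis~\ref{h:noise}, then
\[
\E\|X^B_0-X^{B'}_0\|^2_{L^2(Q_z)}\le C\sum_y\theta(y-z)\|1_{Q_y}(B-B')\|^2_{L_2(U,L^2)},
\]
where $\theta(y)\le e^{-c|y|}$ in case {\rm(P)} and $\theta(y)\le C\langle y\rangle^{-9/4}$ in case {\rm(E)}.
\end{enumerate}
\end{theorem}
\begin{proof}See Subsection~\ref{sub:end}.\end{proof}

In case (E) the theorem covers the homogeneous noise $Bh=\int_{\R^2}h(s)f(\cdot-s)\,\ud s$ on $U=L^2(\R^2)$, for every divergence-free $f$ that is small in $L^1\cap L^2$. In a channel, admissibility need not be assumed.

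\begin{theorem}\label{thm:channel}
Let $\Ocal\subset\R\times(-1,1)$ be simply connected, let $\gamma=0$, and assume Hypothesis~\ref{h:noise}.
\begin{enumerate}[\rm(i)]
\item Let $X$ be any solution with $\limsup_{L\to\infty}L^{-1}\|X_0\|^2_{L^2(D(0,L))}<\infty$ a.s. Then the law of $X_t$ converges weakly to $\mu_*$ on $L^2_\loc$.
\item Let $\Ocal=\R\times(-1,1)$, $U=L^2(\R)$ and $Bh=\int h(s)f(\cdot-(s,0))\,\ud s$, where $f\in H$ has bounded support. Then $\mu_*$ is invariant under translations along the channel. It is the only translation-invariant law with finite mean local energy that is the one-time law of a stationary solution. If $F$ and $G$ are $1$-Lipschitz functions on $L^2(Q_y)$ and $L^2(Q_z)$, then
\[
|\operatorname{Cov}_{\mu_*}(F,G)|\le C_fe^{-c|y-z|}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Subsection~\ref{sub:channel}.\end{proof}

\begin{theorem}\label{thm:mix}
Let $\Ocal$ be bounded, let $\nu,c_0>0$, and assume Hypotheses~\ref{h:dom} and~\ref{h:noise}. Suppose that $\Ocal$ meets $n$ of the squares $c_0^{-1}Q_z$. Then, for all $u_0\in H$ and $\eps>0$, the $2$-Wasserstein mixing time satisfies
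\[
\tau^{u_0}_{\mathrm{mix}}(\eps)\le\frac C{\nu c_0^2}\log\Big(2+\frac{n(\nu^2+\|u_0\|^2)}{\eps^2}\Big).
\]
\end{theorem}
\begin{proof}See Section~\ref{sec:mix}.\end{proof}

\section{Preliminaries and hypotheses}\label{sec:hyp}

\subsection{Hypotheses on the domain and the noise}

\begin{hypothesis}[Dissipation]\label{h:dom}
One of the following holds.
\begin{itemize}
\item[(P)] $\gamma=0$, $\Ocal$ is simply connected, and $c_0\|\psi\|\le\|\nabla\psi\|$ for all $\psi\in H_0^1(\Ocal)$, where $c_0>0$.
\item[(E)] $\Ocal=\R^2$ and $\gamma=\nu c_0^2>0$.
\end{itemize}
\end{hypothesis}

\begin{hypothesis}[Local smallness of the noise]\label{h:noise}
$B\in L(U,H)$ satisfies \eqref{eq:local}.
\end{hypothesis}

\subsection{Solutions and invariant measures}\label{sub:sol}
In case (E), let $H_\loc$ and $V_\loc$ consist of the divergence-free fields in $L^2_\loc$ and $H^1_\loc$. In case (P), simple connectivity gives $H=\nabla^\perp H_0^1(\Ocal)$ and $V=\nabla^\perp H^2_0(\Ocal)$. We then let $H_\loc$ and $V_\loc$ consist of the fields $u=\nabla^\perp\psi$ such that $\chi\psi$ lies in $H^1_0(\Ocal)$, respectively $H^2_0(\Ocal)$, for all $\chi\in C_c^\infty(\R^2)$. There is an absolute radius $r_0\ge2$ such that these $\psi$ satisfy
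\begin{equation}\label{eq:poinc}
\|\psi\|_{L^2(D(z,r_0))}\le C\|\nabla\psi\|_{L^2(D(z,r_0))}.
\end{equation}
Indeed, write $D_r=D(z,r)$. Hypothesis~\ref{h:dom}, applied to a cut-off of $\psi$, gives $\|\psi\|_{L^2(D_{r/2})}\le\|\nabla\psi\|_{L^2(D_r)}+Cr^{-1}\|\psi\|_{L^2(D_r)}$. The Poincar\'e--Wirtinger inequality gives $\|\psi\|_{L^2(D_r)}\le C\|\psi\|_{L^2(D_{r/2})}+Cr\|\nabla\psi\|_{L^2(D_r)}$. Now take $r$ large. In particular, $u$ determines its stream function $\psi=\psi_u$.

Put $\mathfrak a(u,\phi)=\int(\nabla u:\nabla\phi+\gamma u\cdot\phi)$. In case (P), the test fields are the divergence-free $\phi\in C_c^\infty(\Ocal;\R^2)$, and $b(u,v,\phi)=\int(u\cdot\nabla)v\cdot\phi$. In case (E), they are all $\phi\in C_c^\infty(\R^2;\R^2)$, and $b(u,v,\phi)=-\int(u\cdot\nabla)\mathbf P\phi\cdot v$. Note that $\nabla\mathbf P\phi=O(|x|^{-3})$. This usual convention excludes a pressure gradient imposed at infinity. Let $q=4$ in case (P) and $q=21/10$ in case (E).

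\begin{definition}[Solution]\label{def:sol}
A solution is an adapted $H_\loc$-valued process $X$, continuous in $L^2_\loc$ and with $X_t\in V_\loc$ for a.e.\ $t$, such that a.s., for every $T>0$,
\begin{equation}\label{eq:growth}
\sup_z\sup_{t\le T}\langle z\rangle^{-3/4}\|X_t\|_{L^2(Q_z)}<\infty,\qquad
\sum_z\langle z\rangle^{-q}\int_0^T\|X_t\|^2_{H^1(Q_z)}\,\ud t<\infty,
\end{equation}
and such that, for every test field $\phi$,
\[
\langle X_t,\phi\rangle=\langle X_0,\phi\rangle-\int_0^t\big(\mathfrak a(X_s,\phi)+b(X_s,X_s,\phi)\big)\,\ud s+\langle W_t,B^*\mathbf P\phi\rangle_U .
\]
\end{definition}

\begin{definition}[Admissibility, invariant measure]\label{def:adm}
A solution is admissible if $\sup_{t\le T}N^0_{\delta_1}(X_t)<\infty$ a.s.\ for every $T$. A probability measure on $H_\loc$ is invariant if it is the law of $X_t$ for all $t\ge0$, for some admissible solution $X$.
\end{definition}

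We use three known results.

\begin{fact}[{\cite[Theorem 5.1.3]{LR}}]\label{f:wp}
If $u_0\in H$ and $B\in L_2(U,H)$, then \eqref{eq:NS} has a unique adapted solution with $X_0=u_0$ and paths in $C([0,T];H)\cap L^2(0,T;V)$ for all $T$.
\end{fact}
We call these \emph{finite-energy solutions}. They are admissible, because $N^z_\delta(u)\le\|u\|^2$.

\begin{fact}[\cite{KR}; {\cite[Theorem 4.2.5]{LR}} and localization]\label{f:ito}
Let $V_1\subset H_1\subset V_1^*$ be a Gelfand triple of separable Hilbert spaces. Suppose that $X_t=X_0+\int_0^tF_s\,\ud s+BW_t$, where $X_0\in H_1$, $B\in L_2(U,H_1)$, and $X,F$ are progressively measurable with paths in $L^2(0,T;V_1)$ and $L^2(0,T;V_1^*)$. Then $X$ is continuous in $H_1$ and
$\ud\|X\|_{H_1}^2=(2\langle F,X\rangle+\|B\|_{L_2(U,H_1)}^2)\,\ud t+2\langle X,B\,\ud W\rangle_{H_1}$.
\end{fact}

\begin{fact}[Ancona \cite{An}]\label{f:hardy}
If $\Ocal\ne\R^2$ is simply connected and $d=\operatorname{dist}(\cdot,\partial\Ocal)$, then $\|\psi/d\|\le4\|\nabla\psi\|$ for all $\psi\in H^1_0(\Ocal)$.
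\end{fact}

\subsection{Weights}
An absolute constant $a\in(0,1]$ will be fixed in Lemma~\ref{l:M}. Define
\[
|u|_z^2=\int e^{-a|x-z|}|u|^2\,\ud x,\qquad\|u\|_z^2=|u|_z^2+|\nabla u|_z^2 .
\]
For $R\ge36/a$, put
\[
\kappa(x)=e^{-a|x|},\ \ k(x)=e^{-|x|/R}\ \text{ in case (P)};\qquad
\kappa(x)=\langle x\rangle^{-3},\ \ k(x)=\langle x/R\rangle^{-5/2}\ \text{ in case (E)}.
\]
The kernel $\kappa$ describes the range of the pressure. Write $k_x=k(\cdot-x)$ and $\theta=k^{9/10}$. We have
\begin{equation}\label{eq:k}
\kappa\le k,\qquad k(x)\ge e^{-3|x|/R},\qquad k(x+y)\ge k(x)k(y).
\end{equation}
For $4/5<\beta<\beta'\le1$, the function $k^\beta$ is summable and
\begin{equation}\label{eq:conv}
k^{\beta'}*k^\beta\le C_{R,\beta,\beta'}\,k^\beta .
\end{equation}

\begin{lemma}\label{l:k}
For all $y$, $\ \sum_z\kappa(y-z)k(y-z)^{-1/10}|k(z)-k(y)|\le CR^{-3/8}k(y)$.
\end{lemma}
\begin{proof}
By \eqref{eq:k}, $|k(z)-k(y)|\le(e^{3|y-z|/R}-1)k(y)$. This settles case (P). In case (E) we have $\kappa k^{-1/10}\le\langle\cdot\rangle^{-11/4}$, and the same bound handles $|y-z|\le\sqrt R$. The other $z$ with $k(z)\le2^{5/2}k(y)$ contribute at most $CR^{-3/8}k(y)$. The remaining $z$ satisfy $|y-z|\ge(R+|y|)/2$. They contribute at most $C(R+|y|)^{-11/4}R^2\le CR^{-3/4}k(y)$.
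\end{proof}
In particular $\kappa*k\le Ck$. A weight $\varphi:\Z^2\to(0,1]$ is called \emph{slow} if $\varphi(y)\le e^{9|y-z|/R}\varphi(z)$ for all $y,z$.

\section{Localization of the energy}\label{sec:loc}

Let $\chi_z=\chi(\cdot-z)$, $z\in\Z^2$, be a smooth non-negative partition of unity with $\chi$ supported in $D(0,1)$. The constants in this section do not depend on $R$.

\subsection{Poincar\'e domains}
Assume (P). Let $A\ge1$ be the Stokes operator, that is, the self-adjoint operator on $H$ of the form $\mathfrak a$ with domain $V$. The first lemma follows from the standard method of exponential conjugation.

\begin{lemma}\label{l:stokes}
There is an absolute $a_0>0$ such that, for every bounded smooth $g$ with $|\nabla g|+|\nabla^2g|\le a_0$ and every $t>0$,
\begin{align*}
\|e^ge^{-tA}u\|+t^{1/2}\|e^g\nabla e^{-tA}u\|+t\|e^gAe^{-tA}u\|&\le Ce^{-t/2}\|e^gu\|,&&u\in H,\\
t^{1/2}\|e^gAe^{-tA}u\|&\le Ce^{-t/2}\|e^g\nabla u\|,&&u\in V.
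\end{align*}
\end{lemma}
\begin{proof}
Complexify the spaces. For $v\in V$ put $\tilde\psi=e^g\psi_v$ and $\phi=\nabla^\perp(e^{2g}\psi_v)\in V$. We have $\|\tilde\psi\|\le\|\nabla\tilde\psi\|\le\|\Delta\tilde\psi\|$. Hence, for small $a_0$, both $\|e^gv\|$ and $\|e^{-g}\phi\|$ are comparable to $\|\nabla\tilde\psi\|$, and both $\|e^g\nabla v\|$ and $\|e^{-g}\nabla\phi\|$ are comparable to $\|\Delta\tilde\psi\|$. For the same reason,
\[
\langle v,\phi\rangle=(1+O(a_0))\|\nabla\tilde\psi\|^2,\qquad\mathfrak a(v,\phi)=(1+O(a_0))\|\Delta\tilde\psi\|^2 .
\]
If $|\arg(\omega+\frac34)|\le\frac{3\pi}4$ and $a_0$ is small, it follows that
\[
|\omega\langle v,\phi\rangle+\mathfrak a(v,\phi)|\ge c\big(\langle\omega\rangle\|e^gv\|^2+\|e^g\nabla v\|^2\big).
\]
For $v=(\omega+A)^{-1}u$ the left side is $|\langle u,\phi\rangle|$, so $\langle\omega\rangle\|e^gv\|+\langle\omega\rangle^{1/2}\|e^g\nabla v\|\le C\|e^gu\|$. For $v=A(\omega+A)^{-1}u$ with $u\in V$ it is $|\mathfrak a(u,\phi)|$, so $\langle\omega\rangle^{1/2}\|e^gv\|\le C\|e^g\nabla u\|$. Insert these bounds in the contour integral for $e^{-tA}$.
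\end{proof}

The next proof uses a boundary decay estimate of the kind proved by Davies \cite{Da}.

\begin{lemma}\label{l:gain}
For $h\in H$ and $0<\eps\le1$, $\ \|\psi_h\|\le C(\eps^{1/8}\|h\|+\eps^{-1}\|A^{-1/2}h\|)$.
\end{lemma}
\begin{proof}
Let $\|f\|=1$ and let $\zeta\in H^1_0(\Ocal)$ solve $-\Delta\zeta=f$. The function $\varrho=(\eps+d\wedge1)^{-1/8}$ satisfies $|\nabla\varrho|\le\varrho/(8d)$ and $\varrho\le1+1/d$. Testing with $\varrho^2\zeta$ and using Fact~\ref{f:hardy},
\[
\|\nabla(\varrho\zeta)\|^2=\int f\varrho^2\zeta+\int|\nabla\varrho|^2\zeta^2\le5\|\nabla(\varrho\zeta)\|+\tfrac14\|\nabla(\varrho\zeta)\|^2 .
\]
Thus $\|\varrho\nabla\zeta\|+\|\varrho\zeta/d\|\le C$. Take a smooth $\eta$ with $\eta=0$ on $\{d\le\eps/2\}$, $\eta=1$ on $\{d\ge2\eps\}$, and $|\nabla^j\eta|\le C\eps^{-j}$ for $j\le2$. Then $\|\nabla((1-\eta)\zeta)\|\le C\eps^{1/8}$, and $\eta\zeta\in H_0^2(\Ocal)$ with $\|\Delta(\eta\zeta)\|\le C/\eps$. The claim follows from
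$\int\psi_hf=\langle h,\nabla^\perp((1-\eta)\zeta)\rangle+\langle h,\nabla^\perp(\eta\zeta)\rangle$.
\end{proof}

\begin{lemma}[Symmetric partition of the identity]\label{l:M}
There are absolute constants $a\in(0,1]$ and $r>2$, and bounded symmetric operators $M_z$ on $H$ which map $V$ into $V$, such that $\sum_zM_zu=u$ and $\Theta_zu:=M_zu-\chi_zu$ satisfies
\begin{equation}\label{eq:M}
\|\Theta_zu\|_{L^r(Q_y)}\le Ce^{-a|y-z|}|u|_z,\qquad\|\nabla\Theta_zu\|_{L^2(Q_y)}\le Ce^{-a|y-z|}\|u\|_z .
\end{equation}
\end{lemma}
\begin{proof}
The operators $T_zu=\nabla^\perp(\chi_z\psi_u)$ preserve $H$ and $V$ and sum to the identity. By \eqref{eq:poinc}, $T_zu-\chi_zu=\psi_u\nabla^\perp\chi_z$ obeys the bounds \eqref{eq:M}. The skew-symmetric operator $L_z=T_z^*-T_z$ is given by
\begin{equation}\label{eq:L}
\langle L_zh,v\rangle=-\int\psi_h\,(2\nabla\chi_z\cdot\nabla\psi_v+\psi_v\Delta\chi_z).
\end{equation}
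Define
\[
I_z=\int_0^\infty e^{-tA}L_zAe^{-tA}\,\ud t,\qquad M_z=T_z+I_z .
\]
We show below that the integral converges absolutely. Then
\[
I_z-I_z^*=-\int_0^\infty\frac{\ud}{\ud t}\big(e^{-tA}L_ze^{-tA}\big)\,\ud t=L_z,
\]
so $M_z$ is symmetric. Also $\sum_zL_z=0$ by \eqref{eq:L}, and hence $\sum_zI_z=0$.

Fix $a_1>0$ so small that Lemma~\ref{l:stokes} applies to smooth truncations of $\pm a_1|\cdot-z|$, and put $a=1\wedge(a_1/2)$. Let $h=Ae^{-tA}T_yu$. By Lemma~\ref{l:gain} with $\eps=1\wedge t^{1/4}$, and by \eqref{eq:poinc} together with Lemma~\ref{l:stokes}, respectively,
\[
\|\psi_h\|\le Ct^{1/32-1}\|T_yu\|,\qquad\|\psi_h\|_{L^2(D(z,1))}\le Ct^{-1}e^{-t/2}e^{-a_1|y-z|}\|T_yu\|.
\]
Both bounds remain true with $t^{1/2}\|\nabla T_yu\|$ in place of $\|T_yu\|$. Take geometric means and sum over $y$, using \eqref{eq:poinc}. For $h_t=Ae^{-tA}u$ we obtain
\begin{equation}\label{eq:mt}
m(t):=\|\psi_{h_t}\|_{L^2(D(z,1))}\le Ct^{1/64}e^{-t/4}\min\big(t^{-1}|u|_z,\ t^{-1/2}\|u\|_z\big).
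\end{equation}
Next take $v=\nabla^\perp(e^{2g}\psi_{L_zh_t})$ in \eqref{eq:L}. As in the proof of Lemma~\ref{l:stokes}, this gives $\|e^gL_zh_t\|\le Ce^{g(z)}m(t)$. By that lemma, $f_t=e^{-tA}L_zh_t$ satisfies
\[
\|f_t\|_{L^2(Q_y)}+t^{1/2}\|\nabla f_t\|_{L^2(Q_y)}\le Ce^{-a_1|y-z|}m(t).
\]
By the Gagliardo--Nirenberg inequality, $\|f_t\|_{L^r(Q_y)}\le C(1+t^{1/r-1/2})e^{-a_1|y-z|}m(t)$. Choose $r>2$ with $\frac12-\frac1r<\frac1{64}$. By \eqref{eq:mt} these bounds are integrable in $t$. This proves the convergence in $H$, and in $V$ if $u\in V$, as well as \eqref{eq:M}.
\end{proof}

By cutting off stream functions, the operators $M_z$ and their properties extend to local fields for which the right-hand sides in \eqref{eq:M} are finite, and $\sum_zM_zu=u$ holds for fields of polynomial growth.

\subsection{The plane with friction}
In case (E) we put $M_zu=\chi_zu$ and
\[
\Theta_zu=\mathbf P(\chi_zu)-\chi_zu=-\nabla\Delta^{-1}\operatorname{div}(\chi_zu).
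\]
For $u\in H_\loc$ we have $\operatorname{div}(\chi_zu)=u\cdot\nabla\chi_z$. Since $\nabla^2\Delta^{-1}$ is bounded on $L^2$ and the kernel of $\nabla^3\Delta^{-1}$ is $O(|x|^{-3})$,
\begin{equation}\label{eq:ME}
\|\nabla\Theta_zu\|_{L^2(Q_y)}\le C\kappa(y-z)|u|_z .
\end{equation}
If $N^0_\delta(u)<\infty$ for some $\delta$, then $\sum_z\nabla\Theta_zu=0$. Indeed, the sum of $u\cdot\nabla\chi_z$ over $|z|\le n$ is supported near the circle of radius $n$ and has $L^1$-norm $O(n\log n)$, while the kernel of $\nabla^2\Delta^{-1}$ is $O(|x|^{-2})$.

\subsection{Weighted energy inequalities}
In both cases define, for a slow weight $\varphi$,
\[
M_\varphi=\sum_z\varphi(z)M_z,\qquad\Ecal_\varphi(u)=\langle M_\varphi u,u\rangle,\qquad\Dcal_\varphi(u)=\sum_z\varphi(z)\|u\|_z^2 .
\]
Note that $\Ecal_\varphi$ is linear in $\varphi$. On $Q_y$ we have $M_\varphi u-\varphi(y)u=\sum_z(\varphi(z)-\varphi(y))M_zu$. Also $\|u\|_{L^2(Q_y)}\le Ce^{a|y-z|/2}|u|_z$. Hence
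\begin{align*}
\Big|\Ecal_\varphi(u)-\sum_y\varphi(y)\|u\|^2_{L^2(Q_y)}\Big|
&\le C\sum_{y,z}(e^{9|y-z|/R}-1)e^{-a|y-z|/2}\varphi(z)|u|_z^2\\
&\le\frac CR\sum_z\varphi(z)|u|_z^2 .
\end{align*}
The same computation applies to $\mathfrak a(u,M_\varphi u)$. In case (P) we combine it with \eqref{eq:poinc} for the components of $u$. For all large $R$ we obtain
\begin{equation}\label{eq:equiv}
\Ecal_\varphi(u)\asymp\sum_z\varphi(z)|u|_z^2\asymp\sum_z\varphi(z)\|u\|^2_{L^2(Q_z)},\qquad\mathfrak a(u,M_\varphi u)\ge c\,\Dcal_\varphi(u),
\end{equation}
with absolute constants.

From now on, $X$ and $Y$ are solutions driven by the same Wiener process, with operators $B$ and $B'$ satisfying Hypothesis~\ref{h:noise}. In case (E) we assume that $N_\delta^0$ is locally bounded in time along both, for some $\delta$. Write $\bX=(X,Y)$ and $w=X-Y$. Each of $|\bX|_z^2$, $\|\bX\|_z^2$, $\Ecal_\varphi(\bX)$, $\Dcal_\varphi(\bX)$ and $N_\delta^z(\bX)$ is the sum of the values at $X$ and $Y$. A single solution is covered by $Y=0$, $B'=0$. With an orthonormal basis $(e_j)$ of $U$, put
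\[
D_x=\Dcal_{k_x}(\bX),\qquad\Xi_x=\Ecal_{k_x}(w),\qquad\Delta_x=\sum_j\Ecal_{k_x}\big((B-B')e_j\big).
\]

\begin{lemma}\label{l:ito}
Let $\varphi$ be a slow weight comparable to $k$, or, in case {\rm(P)}, $\varphi(z)=e^{-|z|/L}$ with $L\ge R$. Then $\Ecal_\varphi(\bX)$ and $\Xi_x$ are It\^o processes, and
\begin{align}
\Lcal\Ecal_\varphi(\bX)&\le-c\,\Dcal_\varphi(\bX)+C\sigma^2\!\!\sum_{Q_z\cap\Ocal\ne\emptyset}\!\!\varphi(z)+C\sum_{y,z}|\varphi(z)-\varphi(y)|\kappa(y-z)\|\bX\|_y^2|\bX|_z,\label{eq:energy}\\
\Lcal\Xi_x&\le-c\,\Dcal_{k_x}(w)+C\sum_zk(x-z)D_z\Xi_z+\Delta_x,\label{eq:diff}\\
[\Ecal_\varphi(\bX)]'&\le C\sigma^2\Ecal_\varphi(\bX),\qquad[\Xi_x]'\le4\Xi_x\Delta_x .\label{eq:qv}
\end{align}
\end{lemma}
\begin{proof}
Apply Fact~\ref{f:ito} to the spaces with squared norms $\Ecal_\varphi$ and $\Dcal_\varphi$. They are taken inside $H_\loc$ and $V_\loc$ in case (P), and among all vector fields in case (E). The first is a Hilbert space because $M_\varphi$ is symmetric. By cutting off and density, the equation may be tested with $M_\varphi\phi$ whenever $\Dcal_\varphi(\phi)<\infty$. Placing the derivative on the test field and using Ladyzhenskaya's inequality,
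\[
|b(X,X,M_z\phi)|\le C\|\phi\|_z\sum_y\kappa(y-z)|X|_y\|X\|_y .
\]
Thus the squared dual norm of the drift is at most $C_\varphi\sum_y\varphi(y)(1+|X|_y^2)\|X\|_y^2$. This is locally integrable in time by our growth assumptions, so Fact~\ref{f:ito} applies.

The linear terms and the trace terms are estimated by \eqref{eq:equiv}. The bounds \eqref{eq:qv} follow from $\|M_\varphi u\|^2\le C\sum_z\varphi(z)^2|u|_z^2\le C\Ecal_\varphi(u)$ and from the Cauchy--Schwarz inequality for $\Ecal_{k_x}$.

For the nonlinear terms, write
\[
b(u,v,M_zv')=\int\chi_z(u\cdot\nabla)v\cdot v'+\sum_y\rho_{yz}.
\]
Here $\rho_{yz}=\int_{Q_y}(u\cdot\nabla)v\cdot\Theta_zv'$ in case (P), and $\rho_{yz}=-\int_{Q_y}(u\cdot\nabla)\Theta_zv'\cdot v$ in case (E). In both cases $\sum_z\rho_{yz}=0$. By \eqref{eq:M} or \eqref{eq:ME}, and the Sobolev embedding on $Q_y$,
\[
|\rho_{yz}|\le C\kappa(y-z)\|u\|_y\|v\|_y|v'|_z .
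\]
If $u=v=v'$, the first integral equals $-\frac12\sum_y\int_{Q_y}|u|^2u\cdot\nabla\chi_z$. These terms also sum to zero over $z$, and they obey the same bound. We may therefore replace $\varphi(z)$ by $\varphi(z)-\varphi(y)$ in the double sum, which gives \eqref{eq:energy}.

The difference of the nonlinearities is $b(X,w,\cdot)+b(w,Y,\cdot)$. The two local integrals are $-\frac12\int|w|^2X\cdot\nabla\chi_z$ and $\int\chi_z(w\cdot\nabla)Y\cdot w$. By Ladyzhenskaya's inequality they are at most $C\|\bX\|_z\|w\|_z|w|_z$ in absolute value. Hence, for every $\eta>0$,
\begin{align*}
|b(X,X,M_zw)-b(Y,Y,M_zw)|&\le C|w|_z\sum_y\kappa(y-z)\|\bX\|_y\|w\|_y\\
&\le\eta\sum_y\kappa(y-z)\|w\|_y^2+C\eta^{-1}D_z\Xi_z .
\end{align*}
Multiply by $k(x-z)$, sum over $z$, use $\kappa*k\le Ck$, and take $\eta$ small. This proves \eqref{eq:diff}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:channel}}\label{sec:proof}

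\subsection{Main estimates}
A \emph{cluster} $\Gamma$ is a finite non-empty multiset in $\Z^2$. We write $\Gamma(z)$ for the multiplicity of $z$, $|\Gamma|=\sum_z\Gamma(z)$, and $\Gamma+z$ for the cluster with one more point at $z$. Define
\[
s_\Gamma=\sum_z\Gamma(z)k_z,\qquad\varphi_\Gamma=\frac{s_\Gamma}{1+s_\Gamma},\qquad\Ecal_\Gamma=\Ecal_{\varphi_\Gamma}(\bX),\qquad\Dcal_\Gamma=\Dcal_{\varphi_\Gamma}(\bX),\qquad\xi_{\Gamma,z}=\frac{|\bX|_z}{1+s_\Gamma(z)} .
\]
By \eqref{eq:k}, each of $s_\Gamma$, $1+s_\Gamma$ and $\varphi_\Gamma$ changes by a factor of at most $1/k(y-z)$ between $y$ and $z$. In particular $\varphi_\Gamma$ is slow. The next lemma shows that the flux is dangerous only where $\xi_{\Gamma,z}>1$, and that adding a point at such a place raises the weighted energy.

\begin{lemma}\label{l:cluster}
If $R$ is a sufficiently large absolute constant, then
\begin{gather}
\Lcal\Ecal_\Gamma\le-c\,\Dcal_\Gamma+C\sigma^2|\Gamma|+CF_\Gamma,\qquad F_\Gamma:=\sum_{z:\,\xi_{\Gamma,z}>1}\varphi_\Gamma(z)\,\xi_{\Gamma,z}^{21}\sum_y\kappa(y-z)\|\bX\|_y^2,\label{eq:one}\\
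\Ecal_{\Gamma+z}-\Ecal_\Gamma\ge c\,\xi_{\Gamma,z}^2\qquad\text{for all }z.\label{eq:incr}
\end{gather}
\end{lemma}
\begin{proof}
Write $s=s_\Gamma$. The last sum in \eqref{eq:energy} equals
\[
\sum_{y,z}\frac{|s(z)-s(y)|}{1+s(y)}\,\kappa(y-z)\,\xi_{\Gamma,z}\|\bX\|_y^2 .
\]
By Lemma~\ref{l:k}, the pairs with $\xi_{\Gamma,z}\le k(y-z)^{-1/10}$ contribute at most $CR^{-3/8}\Dcal_\Gamma$. We now fix $R$ so large that this is absorbed by the dissipation. Constants may depend on $R$ from here on. For the other pairs, $\xi_{\Gamma,z}>1$ and
\[
\frac{|s(z)-s(y)|}{1+s(y)}\le\frac{\varphi_\Gamma(z)}{k(y-z)^2}\le\varphi_\Gamma(z)\,\xi_{\Gamma,z}^{20}.
\]
Since $\sum_z\varphi_\Gamma(z)\le C|\Gamma|$, this proves \eqref{eq:one}. The weight
\[
\varphi_{\Gamma+z}-\varphi_\Gamma=\frac{k_z}{(1+s)(1+s+k_z)}
\]
is slow, and its value at $z$ is at least $\frac12(1+s(z))^{-2}$. So \eqref{eq:incr} follows from \eqref{eq:equiv} and linearity in the weight.
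\end{proof}

List the points of $\Gamma$ as $x_1,\dots,x_n$, and let $\mathsf T$ range over the trees on $\{1,\dots,n\}$. Put $k(\mathsf T)=\prod_{ij\in\mathsf T}k(x_i-x_j)$ and
\[
\pi(\Gamma)=\frac{\lambda^{n-1}}{\prod_z\Gamma(z)!}\sum_{\mathsf T}k(\mathsf T),\qquad\Lambda(\Gamma)=n+\min_{\mathsf T}\log\frac1{k(\mathsf T)} .
\]

\begin{lemma}\label{l:pi}
For a small absolute constant $\lambda\in(0,1)$,
\begin{equation}\label{eq:pi}
\pi(\Gamma+z)\ge\lambda\varphi_\Gamma(z)\pi(\Gamma),\qquad\sum_{\Gamma\ni x}\pi(\Gamma)e^{\Lambda(\Gamma)/20}\,\Gamma(z)\le C\theta(z-x).
\end{equation}
\end{lemma}
\begin{proof}
Keeping only the trees in which the new point is a leaf, we get $\pi(\Gamma+z)\ge\lambda\pi(\Gamma)s_\Gamma(z)/(1+\Gamma(z))$. As $\Gamma(z)\le s_\Gamma(z)$, the first bound follows.

A cluster $\Gamma\ni x$ of size $n$ has at least $(n-1)!/\prod_y\Gamma(y)!$ listings with $x_1=x$. Hence the second sum is at most
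\[
\sum_{n\ge1}\frac{\lambda^{n-1}e^{n/20}}{(n-1)!}\sum_{\mathsf T}\sum_{i=1}^n\sum_{x_2,\dots,x_n}1_{\{x_i=z\}}\,k(\mathsf T)^{19/20}.
\]
Sum first over the vertices off the path from $1$ to $i$, and then use \eqref{eq:conv} along this path. The innermost sum is then at most $C^n\theta(z-x)$. By Cayley's formula there are $n^{n-2}\le e^n(n-1)!$ trees, so the series converges for small $\lambda$.
\end{proof}

For $K\ge1$ we define the local Lyapunov function $\Zcal_x=\Zcal_x^K(\bX)$ and a mean dissipation by
\[
G_\Gamma=\pi(\Gamma)e^{K\Ecal_\Gamma},\qquad\Zcal_x=\sum_{\Gamma\ni x}G_\Gamma,\qquad\overline\Dcal_x=\frac1{\Zcal_x}\sum_{\Gamma\ni x}G_\Gamma\Dcal_\Gamma .
\]
The cluster $\{x\}$ shows that $\Zcal_x\ge1$. If $x\in\Gamma$, then $\varphi_\Gamma\ge k_x/2$. This gives the first two of the bounds
\begin{equation}\label{eq:Zbasic}
\Xi_x\le C\log\Zcal_x,\qquad\overline\Dcal_x\ge\tfrac12D_x,\qquad\Zcal_y\le\frac{2\,\Zcal_x}{\lambda k(x-y)} .
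\end{equation}
The third follows from \eqref{eq:incr}, \eqref{eq:pi} and the injection $\Gamma\mapsto\Gamma+x$. Its constant does not depend on $K$, which will be essential.

\begin{lemma}\label{l:comp}
There is an absolute $\eps_0>0$ such that, if $K\delta\le\eps_0$ and $x\in\Gamma$,
\begin{equation}\label{eq:upper}
K\Ecal_\Gamma\le CKN^x_\delta(\bX)+\Lambda(\Gamma)/20,\qquad\log\Zcal_x\le C+CKN^x_\delta(\bX).
\end{equation}
Conversely,
\begin{equation}\label{eq:lower}
N^x_{C/K}(\bX)\le CK^{-1}\log\Zcal_x .
\end{equation}
\end{lemma}
\begin{proof}
Let $\eta_1,\dots,\eta_n$ be independent points of $\Z^2$ with law proportional to $k$. Let $S$ be the random set of all points $x_i$ and $x_i+\eta_i$. The mean of $\ell(S)$ is at most $C\Lambda(\Gamma)$. The probability that $y\in S$ is at least $1-e^{-cs_\Gamma(y)}\ge c\varphi_\Gamma(y)$. Averaging the inequality $\|u\|^2_{L^2(Q_S)}\le N_\delta^x(u)+\delta\ell(S)$ and using \eqref{eq:equiv}, we get $\Ecal_\Gamma\le CN^x_\delta(\bX)+C\delta\Lambda(\Gamma)$. Together with \eqref{eq:pi} this gives \eqref{eq:upper}.

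For a finite set $S\ni x$, a shortest tree gives $\pi(S)\ge e^{-C\ell(S)}$. Also $\varphi_S\ge\frac12$ on $S$. Hence $\log\Zcal_x\ge cK\|\bX\|^2_{L^2(Q_S)}-C\ell(S)$, which implies \eqref{eq:lower}.
\end{proof}

\begin{proposition}[Local Lyapunov function]\label{p:lyap}
There is an absolute $K_0\ge1$ such that the following holds, after decreasing $\eps_0$ if necessary. Let $K_0\le K\le\eps_0/\sigma^2$, and suppose that $N^0_{\eps_0/K}(\bX_t)$ is a.s.\ locally bounded in time. Then $\Zcal_x$ is an It\^o process, and
\begin{equation}\label{eq:lyap}
\Lcal\Zcal_x\le-cK\overline\Dcal_x\Zcal_x+CK\sigma^2,\qquad[\Zcal_x]'\le CK^2\sigma^2\overline\Dcal_x\Zcal_x^2 .
\end{equation}
Moreover, for $t,L>0$,
\begin{gather}
\E_0\Zcal_x(t)\le C\Zcal_x(0)^{\exp(-ct)},\label{eq:super}\\
\P_0\Big(\sup_{s\le t}\Zcal_x(s)>L\Big)\le\frac{\Zcal_x(0)+Ct}L,\qquad\E_0\int_0^tD_x\,\ud s\le C\big(t+\log\Zcal_x(0)\big).\label{eq:apriori}
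\end{gather}
\end{proposition}
\begin{proof}
Let $\tau_n$ be the first time at which $N^0_{\eps_0/K}(\bX_t)+\int_0^t\sum_y\langle y\rangle^{-q}\|\bX_s\|_y^2\,\ud s$ exceeds $n$. Then $\tau_n\to\infty$. Before $\tau_n$, \eqref{eq:N}, \eqref{eq:pi} and \eqref{eq:upper} give
\begin{equation}\label{eq:stopped}
|\bX|_y^2\le C_n(1+\ell(y)),\qquad\sum_{\Gamma\ni x}G_\Gamma s_\Gamma(y)\le C_{n,x,K}\,\theta(y).
\end{equation}
Since $k(y)^{17/20}(1+\ell(y))\le C\langle y\rangle^{-q}$, all series of drifts below converge absolutely after integration up to $t\wedge\tau_n$. The series of stopped martingales converges in $L^2$. So we may apply It\^o's formula term by term. By \eqref{eq:one} and \eqref{eq:qv},
\begin{equation}\label{eq:sum}
\Lcal\Zcal_x\le K\sum_{\Gamma\ni x}G_\Gamma\big(-c\,\Dcal_\Gamma+CF_\Gamma+CK\sigma^2\Ecal_\Gamma+C\sigma^2|\Gamma|\big).
\end{equation}

We first absorb the flux. Put $\eta_K=\lambda^{-1}\sup_{\xi\ge1}\xi^{21}e^{-cK\xi^2}$, with $c$ from \eqref{eq:incr}, so that $\eta_K\to0$ as $K\to\infty$. If $\xi_{\Gamma,z}>1$, then \eqref{eq:incr} and \eqref{eq:pi} give
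\[
G_\Gamma\,\varphi_\Gamma(z)\,\xi_{\Gamma,z}^{21}\le\eta_KG_{\Gamma+z}.
\]
The map $(\Gamma,z)\mapsto(\Gamma+z,z)$ is injective. For every cluster $\Gamma'$,
\[
\sum_{z:\,\Gamma'(z)\ge1}\kappa(y-z)\le\min\big(C,s_{\Gamma'}(y)\big)\le C\varphi_{\Gamma'}(y).
\]
Consequently
\[
\sum_{\Gamma\ni x}G_\Gamma F_\Gamma\le C\eta_K\sum_{\Gamma'\ni x}G_{\Gamma'}\Dcal_{\Gamma'} .
\]
For large $K_0$, a quarter of the dissipation in \eqref{eq:sum} absorbs this term.

Since $\Ecal_\Gamma\le C\Dcal_\Gamma$, a second quarter absorbs $CK\sigma^2\Ecal_\Gamma$ if $\eps_0$ is small. A third quarter absorbs $C\sigma^2|\Gamma|$, unless $\Ecal_\Gamma\le C\sigma^2|\Gamma|$. For those clusters $G_\Gamma\le\pi(\Gamma)e^{|\Gamma|/20}$ if $\eps_0$ is small. By \eqref{eq:pi}, summed over $z$, they contribute at most $CK\sigma^2$. This proves the first bound in \eqref{eq:lyap}. The second follows from \eqref{eq:qv} and the Cauchy--Schwarz inequality.

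Apply Jensen's inequality to $e^{-K\Ecal_\Gamma}$ with the probabilities $G_\Gamma/\Zcal_x$. As $\sum_{\Gamma\ni x}\pi(\Gamma)\le C$, we get $K\overline\Dcal_x\ge c\log\Zcal_x-C$. Hence $\Lcal\Zcal_x\le\Zcal_x(C-c\log\Zcal_x)$. With this $c$, put $\beta(s)=e^{-c(t-s)}\le1$. By concavity, the drift of $\Zcal_x(s)^{\beta(s)}$ is at most $C\beta(s)\Zcal_x(s)^{\beta(s)}$. Since $\int_0^t\beta\le C$, we obtain \eqref{eq:super}.

Finally, $\Zcal_x(s)+C(t-s)$ is a non-negative local supermartingale on $[0,t]$, and $\Lcal\log\Zcal_x\le C-cD_x$. These two facts give \eqref{eq:apriori}.
\end{proof}

\subsection{Contraction}
Put
\[
\Ucal_x=\Zcal_x^{1/20},\qquad\Psi_z=\sum_x\theta(x-z)\,\Ucal_x\,\Xi_x .
\]
By \eqref{eq:Zbasic}, and since $\frac9{10}-\frac1{15}>\frac45$,
\begin{equation}\label{eq:Psi}
\Ucal_x\Xi_x\le Ck(x-z)^{-1/15}\Zcal_z,\qquad c\|w\|^2_{L^2(Q_z)}\le\Xi_z\le\Psi_z\le C\Zcal_z .
\end{equation}

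\begin{proposition}\label{p:contr}
There is an absolute $K_1\ge K_0$ with the following property. Let $K=K_1$ and $\delta_1=\eps_0/K_1$, and let $\sigma_0$ be small enough. If $X$ and $Y$ are admissible, then
\begin{multline}\label{eq:contr}
\E_0\Psi_z(t)+c\int_0^te^{-c(t-s)}\E_0\Dcal_{k_z}(w_s)\,\ud s\\
\le e^{-ct}\Psi_z(0)+C\sum_x\theta(x-z)\Delta_x\int_0^te^{-c(t-s)}\E_0\Ucal_x(s)\,\ud s .
\end{multline}
\end{proposition}
\begin{proof}
The constants in this proof do not depend on $K$. By \eqref{eq:lyap} and concavity,
$\Lcal\Ucal_x\le\Ucal_x(-cK\overline\Dcal_x+CK\sigma^2)$.
By \eqref{eq:lyap} and \eqref{eq:qv}, the density of the covariation of $\Ucal_x$ and $\Xi_x$ is at most $C\Ucal_x(K^2\sigma^2\overline\Dcal_x\Xi_x+\Delta_x)$. Combine these bounds with \eqref{eq:diff}, $\Xi_x\le C\Dcal_{k_x}(w)$ and $\overline\Dcal_x\ge D_x/2$. If $K\sigma^2$ is small, we find
\begin{multline*}
\Lcal(\Ucal_x\Xi_x)\le-c\,\Ucal_x\big(\Xi_x+\Dcal_{k_x}(w)\big)+C\,\Ucal_x\Delta_x\\
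-cK\,\Ucal_xD_x\Xi_x+C\,\Ucal_x\sum_yk(x-y)D_y\Xi_y .
\end{multline*}
Multiply by $\theta(x-z)$ and sum over $x$. By \eqref{eq:Zbasic} and \eqref{eq:conv},
\[
\sum_x\theta(x-z)\,\Ucal_x\,k(x-y)\le C\,\Ucal_y\,(\theta*k^{19/20})(y-z)\le C\theta(y-z)\,\Ucal_y .
\]
So the last two terms have a non-positive sum if $K=K_1$ is large. We fix $K_1$ first and then take $\sigma_0$ small.

Before the time $\tau_n$ of the previous proof, $\theta(x-z)\Ucal_x\le C_{n,z}k(x)^{17/20}$. Hence the summation is justified as in \eqref{eq:stopped}. Multiply by $e^{ct}$, take conditional expectations at $t\wedge\tau_n$, and let $n\to\infty$ using Fatou's lemma.
\end{proof}

\subsection{Existence and uniqueness of the invariant measure}\label{sub:end}
We now prove Theorem~\ref{thm:main}.

\smallskip\noindent\emph{Part} (ii). Here $\Delta_x=0$. If $X_0=Y_0$, then $\Psi_z(0)=0$, and $X=Y$ by \eqref{eq:contr}. In general, let $m=\log\Zcal_z(0)$, so that $m\le C(1+N^z_{\delta_1}(\bX_0))$ by \eqref{eq:upper}. We may use the same $c$ in \eqref{eq:super} and \eqref{eq:contr}. Put $t_0=c^{-1}\log(1+m)$, which is $\Fcal_0$-measurable. For $t\le t_0$, \eqref{eq:Zbasic}, \eqref{eq:super} and Jensen's inequality give
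\[
\E_0\Xi_z(t)\le C(1+me^{-ct})\le C(1+m)e^{-ct}.
\]
By \eqref{eq:super} and \eqref{eq:Psi}, $\E_0\Psi_z(t_0)\le C$. Applying \eqref{eq:contr} from time $t_0$, we get $\E_0\Xi_z(t)\le Ce^{-c(t-t_0)}=C(1+m)e^{-ct}$ for $t\ge t_0$ as well. This proves \eqref{eq:mixing}.

\smallskip\noindent\emph{Part} (i). Let $N=N^0_{\delta_0}(u_0)$ and $u_0=\nabla^\perp\psi$, where in case (E) $\psi$ has mean zero on $Q_0$. Put $u_n=\nabla^\perp(\zeta(\cdot/n)\psi)\in H$, where $\zeta\in C_c^\infty(\R^2)$ is a fixed function equal to one near the origin. For large $n$,
\begin{equation}\label{eq:trunc}
N^0_{C\delta_0}(u_n)\le C(1+N).
\end{equation}
In case (P), this follows from \eqref{eq:poinc}. In case (E), apply the Poincar\'e--Wirtinger inequality along a chain of $O(n)$ adjacent squares from $Q_0$ to $Q_y$, where $|y|\le Cn$. It gives $\|\psi\|^2_{L^2(Q_y)}\le Cn(N+\delta_0n)$, and \eqref{eq:trunc} follows.

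Choose $K_2\ge2K_1$ with $C/K_2\le\delta_1$ in \eqref{eq:lower}. Then choose $\delta_0<\delta_1$ with $C\delta_0\le\eps_0/K_2$ in \eqref{eq:trunc}. Finally, decrease $\sigma_0$ so that $K_*=\eps_0/\sigma^2$ satisfies $K_*\ge K_2$, and $C/K_*\le\delta_0$ in \eqref{eq:lower}.

Let $B_n$ be $B$ composed with the projection onto the span of $e_1,\dots,e_n$. It satisfies Hypothesis~\ref{h:noise}. Let $X^n$ be the finite-energy solution with data $(u_n,B_n)$, and apply \eqref{eq:contr} to the pair $(X^n,X^m)$. By \eqref{eq:upper}, \eqref{eq:super} and \eqref{eq:trunc}, $\E\Zcal_0(t)$ is bounded uniformly in $t$ and in large $n,m$. For each $x$, both $\Xi_x(0)$ and $\Delta_x\le C\sigma^2$ tend to zero as $n,m\to\infty$. By \eqref{eq:Zbasic}, \eqref{eq:Psi} and dominated convergence, so does the right-hand side of \eqref{eq:contr}. Thus $(X^n)$ is Cauchy for the squared norm
\[
\sup_{t\le T}\E\,\Ecal_k(X_t)+\E\int_0^T\Dcal_k(X_t)\,\ud t .
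\]
This suffices to pass to the limit in the equation. In case (E) we use here that $|\nabla\mathbf P\phi|\le C_\phi k$.

Next apply \eqref{eq:apriori} to $X^n$ with $K=K_2$, and use \eqref{eq:Zbasic} and \eqref{eq:lower}. The random variables $\sup_{t\le T}N^0_{\delta_1}(X^n_t)$ are bounded in probability, and
\[
\E\int_0^T\|X^n_t\|_z^2\,\ud t\le C_{T,N}(1+\ell(z)).
\]
Since $N^0_{\delta_1}$ is lower semicontinuous on $L^2_\loc$, Fatou's lemma shows that the limit $X$ has $\operatorname{ess\,sup}_{t\le T}N^0_{\delta_1}(X_t)<\infty$ a.s. It also gives the second condition in \eqref{eq:growth}. As in the proof of Lemma~\ref{l:ito}, Fact~\ref{f:ito} provides a continuous version. By lower semicontinuity again, this version is an admissible solution.

\smallskip\noindent\emph{Parts} (iii) \emph{and} (iv). Take a two-sided Wiener process. Let $X^n$ now be the finite-energy solution with operator $B_n$ that starts from $0$ at time $-n$. By \eqref{eq:super},
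\begin{equation}\label{eq:unif}
\E\Zcal_z^{K_*}(X^n_t)\le C\qquad\text{for all }n,\ z\text{ and }t\ge-n .
\end{equation}
By the Cauchy--Schwarz inequality, the same bound holds for $\Zcal_z^{K_1}$ of any pair of such solutions. For $m>n$ we apply \eqref{eq:contr} to $(X^n,X^m)$ from time $-n$. The mean of its right-hand side at time $t$ is at most
\[
Ce^{-c(t+n)}+C\sum_x\theta(x-z)\Delta_x,
\]
which tends to zero. As in part (i), $X^n$ converges to an admissible solution $X^B$ on $\R$. The same estimate shows that the limit does not change if the starting times are shifted by a constant. Hence $X^B$ is a function of the past increments of $W$ which commutes with time shifts, and so it is stationary. Let $\mu_*$ be the law of $X_0^B$. Then \eqref{eq:gauss} follows from \eqref{eq:unif}, \eqref{eq:lower} and Fatou's lemma.

By construction, the law of the solution started from $0$ does not depend on the stochastic basis. By (ii), its marginal at time $t$ converges weakly on $L^2_\loc$ to every invariant measure. So there is only one.

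For (iv), apply \eqref{eq:contr} and \eqref{eq:unif} to the $n$-th approximations of $X^B$ and $X^{B'}$. Here $\Delta_x\le C\sum_yk(x-y)\|1_{Q_y}(B-B')\|^2_{L_2(U,L^2)}$, and $\theta*k\le C\theta$. Let $n\to\infty$. \qed

\subsection{Channels}\label{sub:channel}
We prove Theorem~\ref{thm:channel}. Case (P) holds with $c_0=1$.

\smallskip\noindent\emph{Part} (i). After conditioning on an event in $\Fcal_0$, we may assume that the upper limit in the statement is at most a constant $E$. We show that $X$ becomes admissible in finite time.

Fix $T$. Let $L\ge R$ be a power of two, and put $\varphi(z)=e^{-|z|/L}$. The trace term in \eqref{eq:energy} is at most $C\sigma^2L$, because $\Ocal$ lies in a strip. By \eqref{eq:growth}, on $[0,T]$ the flux term is at most a finite random constant times
\[
L^{-1}\sum_y\varphi(y)\langle y\rangle^{3/4}\|X\|_y^2 .
\]
For large $L$, half of the dissipation absorbs the terms with $|y|\le L^{5/4}$. By \eqref{eq:growth}, the time integral of the other terms tends to zero as $L\to\infty$. Hence a.s., uniformly in $t\le T$,
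\[
e^{ct}\Ecal_\varphi(X_t)\le\Ecal_\varphi(X_0)+C\sigma^2Le^{ct}+o(1)+\Big(m_t-c\int_0^te^{cs}\Ecal_\varphi(X_s)\,\ud s\Big).
\]
Here $m$ is a local martingale with $[m]'\le Ce^{2ct}\Ecal_\varphi(X_t)$. By the exponential martingale inequality, the last bracket exceeds $\sqrt L$ somewhere on $[0,T]$ with probability at most $e^{-c_T\sqrt L}$. By the Borel--Cantelli lemma, a.s.\ for all large $L$ and all $t\le T$,
\[
\|X_t\|^2_{L^2(D(0,L))}\le C(Ee^{-ct}+\sigma^2)L .
\]
If $0\in S$, then $Q_S\subset D(0,\ell(S)+1)$. So, if $\sigma_0$ is small, $X$ is admissible from time $t_0=C\log(2+E)$ onwards. Now compare $X$, by \eqref{eq:mixing}, with the solution started from $0$ at time $t_0$. This proves (i).

\smallskip\noindent\emph{Part} (ii). Let $\tau$ be a translation along the channel. By construction, $\tau X^B=X^{\tau B}$. Also $\tau B=B\tau'$, where $\tau'$ is a translation of $L^2(\R)$. So $\tau X^B$ is a stationary admissible solution for $B$ and the Wiener process $\tau'W$, and $\mu_*$ is translation invariant by uniqueness. Any translation-invariant law with finite mean local energy satisfies the assumption of (i), by Birkhoff's theorem. This gives the uniqueness claim.

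Finally, let $B^z$ be $B$ composed with restriction to the interval of radius $|y-z|/4$ around $z_1$, and define $B^y$ likewise. We may assume that $Q_y$ and $Q_z$ meet $\Ocal$ and are far apart. The two intervals are then disjoint, so $X^{B^y}$ and $X^{B^z}$ are independent. By Theorem~\ref{thm:main}(iv),
\[
\E\|X_0^B-X_0^{B^z}\|^2_{L^2(Q_z)}\le C_fe^{-c|y-z|},
\]
and the same holds at $y$. The covariance bound follows from \eqref{eq:gauss} and the Cauchy--Schwarz inequality. \qed

\section{Mixing times}\label{sec:mix}

Let $\Ocal$ be bounded. Then $B$ is Hilbert--Schmidt, and \eqref{eq:NS} defines transition probabilities $P_t(u_0,\cdot)$ on $H$. For probability measures $\mu,\mu'$ on $H$, let $\mathcal W_2(\mu,\mu')^2$ be the infimum of $\E\|\xi-\xi'\|^2$ over all random pairs with marginals $\mu$ and $\mu'$. As in \cite{BT}, the mixing time is
\[
\tau^{u_0}_{\mathrm{mix}}(\eps)=\inf\{t\ge0:\ \mathcal W_2(P_t(u_0,\cdot),\mu_*)\le\eps\}.
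\]

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
First let $\nu=c_0=1$. Drive the solution from $u_0$ and the stationary solution $X^B$ by the same noise. We have $N^z_{\delta_1}(u_0)\le\|u_0\|^2$, and $\E N_{\delta_1}^z(X_0^B)\le C$ by \eqref{eq:gauss}. Summing \eqref{eq:mixing} over the $n$ squares that meet $\Ocal$ gives $\E\|X_t-X_t^B\|^2\le Cn(1+\|u_0\|^2)e^{-ct}$. In the original units, this implies
\[
\mathcal W_2(P_t(u_0,\cdot),\mu_*)^2\le Cn\,(\nu^2+\|u_0\|^2)\,e^{-c\nu c_0^2t},
\]
and the theorem follows.
\end{proof}

\end{document}
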